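\documentclass[notitlepage,a4paper,aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amsfonts,amssymb,accents}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\usepackage{tikz}
\newcommand{\lc}[1]{\accentset{\circ}{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title{Generalized scalar-nonmetricity theories of gravity beyond the first post-Newtonian order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study theories of gravity whose Lagrangian depends arbitrarily on the nonmetricity scalar $Q$, a scalar field, its kinetic term and two derivative couplings. For a generic coupling and a massless scalar field they are known to have the post-Newtonian parameters of general relativity. We remove the restriction on the mass and determine how far this agreement extends. If $Q^n$ is the lowest nonlinear power in the Lagrangian at the background value of the scalar field, Einstein's equations hold below the velocity order $4n-2$, and static spherical stars violate them at this order. If there is no nonlinear term, they hold at all orders. In this case we also prove, without any expansion, that the scalar field is constant in weak stationary fields, and that it remains constant in time under a hyperbolicity condition which is automatic for Lagrangians of Brans--Dicke type. For the degenerate coupling we obtain a necessary and sufficient condition for post-Newtonian solutions to exist for all sources. Where it fails, static stars may still exist, but their parameter $\beta$ differs from the published value.
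\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The field equations of general relativity can be derived from an action built from curvature, from torsion or from nonmetricity~\cite{Trinity}. The last of these formulations uses a flat, torsion-free connection and its nonmetricity scalar $Q$~\cite{Nester,Coincident}. The connection drops out of the field equations as long as the Lagrangian is a constant multiple of $Q$, but it becomes dynamical once a scalar field is coupled to it. The resulting scalar-nonmetricity theories~\cite{Jarv,Runkla} are studied mostly as models of the accelerated expansion of the universe~\cite{Cosmo,Murtaza}.

Such models must also reproduce the gravitational field of isolated systems, which is usually tested with the parametrized post-Newtonian (PPN) formalism~\cite{Will,WillReview}. Flathmann and Hohmann~\cite{FH} applied it to Lagrangians $\mL(Q,X,Y,Z,\phi)$, where $X$ is the kinetic term of a massless scalar field $\phi$, and $Y$, $Z$ couple its gradient to the two traces of the nonmetricity. Using an ansatz in terms of PPN potentials, they found that for a generic coupling the scalar field is suppressed and the PPN parameters are those of general relativity. For one degenerate coupling they obtained different values of $\beta$ and $\gamma$. They left open whether the suppression persists for a massive field, and what happens at higher orders and in strong fields. Hohmann and Ualikhanova~\cite{HU} later treated connections with both torsion and nonmetricity, again for a massless field at the first post-Newtonian order. Results beyond this order are known in spherical symmetry for theories without derivative couplings. They include no-hair theorems and scalarized black holes~\cite{Bahamonde}, and corrections to the Schwarzschild metric in $f(Q)$ gravity~\cite{DAmbrosio}.

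In this article we address these questions by means of the field equation of the connection, which was set aside in~\cite{FH} because it follows from the other equations. It contains neither the matter fields nor the scalar potential, and for a generic coupling it can be read as an equation for $\phi$. From it we obtain the precise order at which a generic theory departs from general relativity, for any potential and without an ansatz. For a large class, which contains all generic Lagrangians linear in $Q$, $X$, $Y$ and $Z$, there is no such order, and we prove the suppression of the scalar field for exact solutions without spatial symmetry. For the degenerate coupling the same equation is an integrability condition, which changes both the classification and the value of $\beta$ given in~\cite{FH}.

The article is organized as follows. Section~\ref{sec:action} introduces the theories and the connection equation, and section~\ref{sec:ppn} sets up the post-Newtonian expansion. We solve the expanded equations in section~\ref{sec:solution} and turn to exact solutions in section~\ref{sec:exact}. The resulting classification is collected in section~\ref{sec:param}, and section~\ref{sec:conclusion} concludes.

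\section{Field variables and field equations}\label{sec:action}
The fields are a metric $g_{\mu\nu}$ of signature $(-,+,+,+)$, a scalar $\phi$ and a flat, torsion-free connection $\nabla$. Locally, $\nabla$ is the partial derivative in suitable coordinates $y^\mu$, called coincident coordinates. A circle marks objects of the Levi-Civita connection. From $Q_{\rho\mu\nu}=\nabla_\rho g_{\mu\nu}$ and its traces $Q_\mu=Q_{\mu\rho}{}^\rho$, $\tilde Q_\mu=Q^\rho{}_{\rho\mu}$ one forms
\begin{gather}
Q=-\tfrac14Q_{\mu\nu\rho}Q^{\mu\nu\rho}+\tfrac12Q_{\mu\nu\rho}Q^{\rho\nu\mu}+\tfrac14Q_\mu Q^\mu-\tfrac12Q_\mu\tilde Q^\mu=\lc R+\lc\nabla_\mu(Q^\mu-\tilde Q^\mu)\,,\label{eqn:Q}\\
X=-\tfrac12\partial_\mu\phi\,\partial^\mu\phi\,,\qquad Y=Q^\mu\partial_\mu\phi\,,\qquad Z=\tilde Q^\mu\partial_\mu\phi\,.
\end{gather}
The action of~\cite{FH} is
\begin{equation}
\frac1{2\kappa^2}\int\dd^4x\sqrt{-g}\,\mL(Q,X,Y,Z,\phi)+S_m\,,
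\end{equation}
where $\mL$ is a smooth function and matter couples only to the metric. All fields are smooth unless we state otherwise.

We write $\phi=\Phi+\psi$ with constant $\Phi$. Subscripts on $\mL$ denote partial derivatives, and $l_0,l_Q,l_{Q\phi},\ldots$ are the values of $\mL,\mL_Q,\mL_{Q\phi},\ldots$ at $(0,0,0,0,\Phi)$. A Minkowski background and a Newtonian limit require $l_0=l_\phi=0$ and $l_Q\neq0$~\cite{FH}, which we assume throughout. No condition is imposed on $l_{\phi\phi}$ or $l_{\phi\phi\phi}$. We abbreviate
\begin{equation}
c_1=l_Y+l_Z\,,\quad c_2=l_{Y\phi}+l_{Z\phi}\,,\quad c_3=l_{Q\phi}+l_Z\,,\quad K_j=j\,l_Y^2+l_Xl_Q\,,\quad G=\frac{\kappa^2}{8\pi l_Q}\,,
\end{equation}
and call the coupling \emph{generic} if $c_1\neq0$ and \emph{degenerate} otherwise. We further define an integer $n\geq2$ by
\begin{equation}\label{eqn:f}
f(Q):=\mL(Q,0,0,0,\Phi)=l_QQ+qQ^n+O(Q^{n+1})\,,\qquad q\neq0\,,
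\end{equation}
and set $n=\infty$ if all nonlinear Taylor coefficients of $f$ vanish. The function $f$ is linear, for example, for all Lagrangians of Brans--Dicke type,
\begin{equation}\label{eqn:bd}
\mL=\mathcal A(\phi)Q+\mathcal B(\phi)X+\mathcal C(\phi)Y+\mathcal D(\phi)Z-\mathcal V(\phi)\,.
\end{equation}

By~\eqref{eqn:Q}, the metric and scalar field equations take the form
\begin{align}
l_Q\lc G_{\mu\nu}&=\kappa^2\Theta_{\mu\nu}+\tau_{\mu\nu}\,,\label{eqn:metric}\\
0=E_\phi&=\lc\nabla_\mu\left(\mL_YQ^\mu+\mL_Z\tilde Q^\mu-\mL_X\partial^\mu\phi\right)-\mL_\phi\,,\label{eqn:scalar}
\end{align}
where $\Theta_{\mu\nu}$ is the energy-momentum tensor and $\tau_{\mu\nu}$ arises from varying $\mL-l_QQ$. For $\psi\equiv0$ the scalars $X,Y,Z$ vanish for every metric. Hence $\tau_{\mu\nu}$ consists of the variation of $f(Q)-l_QQ$ and of terms which contain $\psi$ or one of its derivatives as a factor.

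The admissible variations of the connection are $\delta\Gamma^\alpha{}_{\mu\nu}=\nabla_\mu\nabla_\nu\zeta^\alpha$~\cite{Variational}. With $\fg^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$ they give
\begin{gather}
\sqrt{-g}\,\delta Q=-\fP^{\mu\nu}{}_\alpha\nabla_\mu\nabla_\nu\zeta^\alpha\,,\qquad
\fP^{\mu\nu}{}_\alpha=\delta_\alpha^{(\mu}\nabla_\lambda\fg^{\nu)\lambda}-\nabla_\alpha\fg^{\mu\nu}\,,\\
\delta Y=-2\partial^\mu\phi\,\nabla_\mu\nabla_\alpha\zeta^\alpha\,,\qquad
\delta Z=-\partial^\mu\phi\,\nabla_\mu\nabla_\alpha\zeta^\alpha-\partial_\alpha\phi\,g^{\mu\nu}\nabla_\mu\nabla_\nu\zeta^\alpha\,.
\end{gather}
Since the derivatives commute, $\nabla_\mu\nabla_\nu\fP^{\mu\nu}{}_\alpha=0$ identically~\cite{Runkla}, and we may subtract a constant from $\mL_Q$. The connection equation is therefore
\begin{equation}\label{eqn:conn}
0=C_\alpha=\nabla_\mu\nabla_\nu\Pi^{\mu\nu}{}_\alpha\,,\qquad
\Pi^{\mu\nu}{}_\alpha=(\mL_Q-l_Q)\fP^{\mu\nu}{}_\alpha+(2\mL_Y+\mL_Z)\delta_\alpha^{(\mu}\fg^{\nu)\lambda}\partial_\lambda\psi+\mL_Z\fg^{\mu\nu}\partial_\alpha\psi\,.
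\end{equation}
Integrating the derivative of $\mL_Q(Q,sX,sY,sZ,\Phi+s\psi)$ over $0\leq s\leq1$, we can write $\mL_Q=f'(Q)+\omega\psi+\omega^\lambda\partial_\lambda\psi$, where $\omega$ and $\omega^\lambda$ are smooth functions of $g_{\mu\nu}$, $Q_{\rho\mu\nu}$, $\psi$ and $\partial_\mu\psi$. At points with $\psi=\partial_\mu\psi=0$ one has $\omega^\lambda=\mL_{QY}Q^\lambda+\mL_{QZ}\tilde Q^\lambda$. This leads to the exact decomposition
\begin{equation}\label{eqn:split}
\Pi^{\mu\nu}{}_\alpha=A^{\mu\nu\lambda}{}_\alpha\partial_\lambda\psi+\omega\fP^{\mu\nu}{}_\alpha\psi+\left(f'(Q)-l_Q\right)\fP^{\mu\nu}{}_\alpha\,,
\end{equation}
in which the first coefficient satisfies, for every covector $k$,
\begin{equation}\label{eqn:symbol}
\sigma_\alpha(k):=A^{\mu\nu\lambda}{}_\alpha k_\mu k_\nu k_\lambda=2(\mL_Y+\mL_Z)\fg^{\mu\nu}k_\mu k_\nu k_\alpha+\omega^\lambda k_\lambda\fP^{\mu\nu}{}_\alpha k_\mu k_\nu\,.
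\end{equation}
If we evaluate the coefficients on a given solution, then~\eqref{eqn:conn} becomes a linear system for $\psi$, whose only source is the nonlinear part of $f$. On the Minkowski background it reads $2c_1\partial_\alpha\Box\psi=0$. A connection equation which is the gradient of a wave equation is familiar from theories with transverse diffeomorphism invariance~\cite{Bello}.

\section{Post-Newtonian expansion}\label{sec:ppn}
We use the velocity orders $\mO(k)$ of~\cite{Will}, with a time derivative counting as $\mO(1)$. The source is a perfect fluid whose density $\rho=\mO(2)$ is non-negative, has compact support and does not vanish identically. We put $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $y^\mu=x^\mu+\xi^\mu$, and adopt the standard assignment~\cite{FHsym,FH}
\begin{equation}\label{eqn:orders}
h_{00},\,h_{ij},\,\xi^i,\,\psi=\mO(2)\,,\qquad h_{0i},\,\xi^0=\mO(3)\,.
\end{equation}
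A post-Newtonian solution is a formal series of this type whose coefficients are smooth on the product of a time interval with $\mathbb R^3$. They need not be combinations of PPN potentials. To exclude externally imposed fields, we demand that the second order of $h_{\mu\nu}$ and the lowest non-vanishing order of $\psi$ tend to zero at spatial infinity.

To linear order $Q_{\rho\mu\nu}=\partial_\rho H_{\mu\nu}$, where $H_{\mu\nu}=h_{\mu\nu}-2\partial_{(\mu}\xi_{\nu)}$. Let
\begin{equation}\label{eqn:iso}
h_{00}=2N\,,\qquad h_{ij}=2S\delta_{ij}\,,\qquad\theta=\partial_i\xi_i\,,\qquad w_i=\triangle\xi_i-\partial_i\theta\,.
\end{equation}
The trace of $H_{\mu\nu}$ is $H=6S-2N-2\theta$ at leading order. Moreover, $Q_i=\partial_iH$, $\tilde Q_i=2\partial_i(S-\theta)-w_i$ and
\begin{equation}\label{eqn:Q4}
Q=2\partial_iS\partial_iS-4\partial_iN\partial_iS+w_i\partial_i(S-N)+\partial_j\partial_k\xi_i\,\partial_i\partial_k\xi_j-\partial_i\theta\,\triangle\xi_i\,.
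\end{equation}
Up to a divergence, the static quadratic part of the Lagrangian is thus
\begin{equation}\label{eqn:L2}
l_Q(2\partial_iS\partial_iS-4\partial_iN\partial_iS)+\partial_i\psi\,\partial_i\left[(6l_Y+2l_Z)S-2l_YN-2c_1\theta\right]-\tfrac12l_X\partial_i\psi\partial_i\psi+\tfrac12l_{\phi\phi}\psi^2\,.
\end{equation}
If $J_N,J_S,J_\psi$ denote the variational derivatives of all other terms, the equations for $N$, $S$ and $\psi$ are
\begin{subequations}\label{eqn:lin}
\begin{align}
\triangle\left[4l_QS+2l_Y\psi\right]&=-J_N\,,\label{eqn:lina}\\
\triangle\left[4l_Q(N-S)-(6l_Y+2l_Z)\psi\right]&=-J_S\,,\label{eqn:linb}\\
\triangle\left[2l_YN-(6l_Y+2l_Z)S+2c_1\theta+l_X\psi\right]+l_{\phi\phi}\psi&=-J_\psi\,.\label{eqn:linc}
\end{align}
\end{subequations}
At the second order $J_N=2\kappa^2\rho$ and $J_S=J_\psi=0$.

The higher order terms which we will meet have the same variation with respect to the metric and the connection as $\Lambda Q+Q^\mu\partial_\mu\Omega$, where the functions $\Lambda$ and $\Omega$ are held fixed. We need three facts about such terms at their leading order. First, by~\eqref{eqn:Q4} they contribute
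\begin{equation}\label{eqn:J}
J_N=\partial_i\left[\Lambda(4\partial_iS+w_i)\right]+2\triangle\Omega\,,\qquad
J_S=\partial_i\left[\Lambda(4\partial_iN-4\partial_iS-w_i)\right]-6\triangle\Omega\,.
\end{equation}

Second, in spherical symmetry $\xi^i=x^iu(r)$, so that $w_i=0$, $\theta=3u+ru'$, $\theta'=(r^4u')'/r^3$ and
\begin{equation}\label{eqn:Qrad}
Q=2S'^2-4N'S'-\frac2{r^2}\left(r^3u'^2\right)'\,.
\end{equation}
After integration by parts, the $u$-dependent part of the action is proportional to $\int[\Lambda'r^3u'^2+r^4u'(\Omega'/r)']\dd r$. The derivative of the integrand with respect to $u'$ must be constant, and it vanishes at the center. The equation $C_i=0$ is therefore equivalent to
\begin{equation}\label{eqn:radial}
r\left(\Omega'/r\right)'=-2\Lambda'u'\,.
\end{equation}

Third, these terms depend on $h_{\mu\nu}$ and $\xi^\mu$ only through $H_{\mu\nu}$. Their contribution to $C_i$ is thus proportional to the divergence $\partial_j\tau_{ij}$ of their contribution to $\tau_{\mu\nu}$. If it vanishes and $\tau_{\mu\nu}=O(r^{-4})$, then the trace-reversed perturbation
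\begin{equation}\label{eqn:poisson}
\delta\bar h_{\mu\nu}(x)=\frac1{2\pi l_Q}\int\frac{\tau_{\mu\nu}(z)}{|x-z|}\dd^3z
\end{equation}
is divergence-free and solves all components of the static linearized Einstein equations with this source.

\section{Solving the post-Newtonian field equations}\label{sec:solution}
We treat the generic coupling in sections~\ref{ssec:below} and~\ref{ssec:critical}, and the degenerate coupling in sections~\ref{ssec:deg2} to~\ref{ssec:deg4}. In each case we proceed from lower to higher orders.

\subsection{Generic coupling: orders below $4n-2$}\label{ssec:below}
Let $c_1\neq0$. Since $\fP^{\mu\nu}{}_\alpha=\mO(2)$ and $Q=\mO(4)$, the last term in~\eqref{eqn:split} is $\mO(4n-2)$. Suppose that the lowest non-vanishing coefficient $\psi_k$ of $\psi$ has order $k<4n-2$. At this order only the background value of $A^{\mu\nu\lambda}{}_\alpha$ contributes to~\eqref{eqn:conn}, and time derivatives do not contribute. Hence
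\begin{equation}
2c_1\partial_i\triangle\psi_k=0\,.
\end{equation}
It follows that $\psi_k$ is the sum of a harmonic function and a multiple of $r^2$. Its spherical means tend to zero at infinity, so this multiple vanishes, and Liouville's theorem gives $\psi_k=0$. This is a contradiction. The variation of $f(Q)-l_QQ$ is also $\mO(4n-2)$, and so every post-Newtonian solution satisfies
\begin{equation}\label{eqn:main}
\psi=\mO(4n-2)\,,\qquad l_Q\lc G_{\mu\nu}=\kappa^2\Theta_{\mu\nu}+\mO(4n-2)\,.
\end{equation}
For $n=\infty$ both remainders vanish at all orders.

Conversely, take any post-Newtonian solution of Einstein's equations and set $\psi=0$ and $\xi^0=0$. The metric and connection equations then hold below the order $4n-2$ for every $\xi^i$. By~\eqref{eqn:linc}, the scalar equation at order $k$ prescribes $2c_1\triangle\theta_k$ in terms of the metric and of lower orders of $\xi^i$. Choosing $\xi^i_k$ as a gradient gives a biharmonic equation. It has a smooth solution, because every non-zero differential operator with constant coefficients is surjective on the smooth functions on a convex open set~\cite[Sec.~10.6]{Hormander}. By induction the scalar equation can be solved at all orders. It determines the connection and places no restriction on the metric.

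The proof of~\eqref{eqn:main} also applies to the theories $L(G,X,U,V,W,\phi)$ of~\cite{HU}, which include torsion; in this paragraph we use the notation of that work. Each term of their connection equation contains either $\partial_\mu\psi$ or the product of $L_G$ with the distortion, which is $\mO(2)$. One may replace $L_G$ by $L_G-l_G$, since $G$ differs from $-\lc R$ by a boundary term. Define $n$ from $L(G,0,0,0,0,\Phi)$ as in~\eqref{eqn:f}. A leading coefficient $\psi_k$ with $k<4n-2$ then obeys the linear equations (31c) and (31d) of~\cite{HU}, which amount to
\begin{equation}
(l_U+2l_V)\triangle\psi_k=0\,,\qquad(2l_W-l_U)\partial_i\partial_j\psi_k=0\,.
\end{equation}
Thus~\eqref{eqn:main} holds whenever one of the two constants is non-zero, which is the generic case of~\cite{HU}.

\subsection{Generic coupling: order $4n-2$}\label{ssec:critical}
We now show that~\eqref{eqn:main} cannot be improved for any $\mL$ with $c_1\neq0$ and finite $n$. Consider a solution in which all fields, including $\xi^\mu$, are static and spherically symmetric. At the second order $N=S=GU$, where $\triangle U=-4\pi\rho$. Equation~\eqref{eqn:linc} gives
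\begin{equation}
\theta=2aN\,,\qquad a=\frac{2l_Y+l_Z}{2c_1}\,,
\end{equation}
up to a constant which does not affect $u'$. With $M=G\int\rho\,\dd^3x$ and $I=G\int\rho r^2\dd^3x$, we find outside the star
\begin{equation}
u=\frac{aM}r-\frac{aI}{3r^3}\,,\qquad Q=\frac{2(a^2-1)M^2}{r^4}-\frac{12a^2MI}{r^6}+\frac{10a^2I^2}{r^8}\,.
\end{equation}
The term $qQ^n$ corresponds to $\Lambda=nqQ^{n-1}$. Since $M$ and $I$ do not vanish, $\Lambda$ is asymptotic to a non-zero multiple of $r^{-\ell}$, where $\ell=4(n-1)$ for $a^2\neq1$ and $\ell=6(n-1)$ for $a^2=1$.

By~\eqref{eqn:L2}, the connection equation at the order $4n-2$ is~\eqref{eqn:radial} with $\Omega=c_1\psi$. It has a unique solution which vanishes at infinity. This solution is smooth at the center, because $\Lambda'u'/r$ is a smooth odd function of $r$. For large $r$ it satisfies
\begin{equation}
c_1\psi'\simeq\frac{2\ell a}{\ell+3}\frac{M\Lambda}{r^2}\,.
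\end{equation}
Let $\delta N$ and $\delta S$ be the differences, at the order $4n-2$, between the metric and the solution of Einstein's equations with the same source, both in isotropic coordinates. They obey~\eqref{eqn:lina} and~\eqref{eqn:linb} with $J_N=4\partial_i(\Lambda\partial_iN)$ and $J_S=0$. Adding these equations and integrating from the center yields $l_Q\delta N'=-\Lambda N'+ac_1\psi'$. Therefore
\begin{equation}\label{eqn:deviation}
\delta g_{00}=2\delta N\simeq-\frac{2}{(\ell+1)l_Q}\left(1+\frac{2\ell a^2}{\ell+3}\right)\frac{M\Lambda}r\qquad(r\to\infty)\,.
\end{equation}
The bracket is positive. Hence $\delta N$ is not harmonic, and the exterior metric violates the vacuum Einstein equations at the order $4n-2$.

Solutions through this order exist for every static spherical star of general relativity. One applies the construction of section~\ref{ssec:below} with radial $\xi^i$ and defines $\psi$ by~\eqref{eqn:radial}. The metric correction is then given by~\eqref{eqn:poisson}, and the scalar equation is solved for $\theta_{4n-2}$.

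\subsection{Degenerate coupling: second order}\label{ssec:deg2}
For the rest of this section let $c_1=0$. We assume that the scalar field propagates and is not tachyonic, that is, $K_3\neq0$ and $m^2:=-l_Ql_{\phi\phi}/K_3\geq0$. By~\eqref{eqn:Q}, a term $F(\phi)\lc R$ is equivalent to $FQ+F'(Y-Z)$. Through cubic order in the perturbations, $\mL$ is therefore equivalent to
\begin{equation}\label{eqn:cubic}
\left[F\lc R+(l_X+l_{X\phi}\psi)X+\tfrac12l_{\phi\phi}\psi^2+\tfrac16l_{\phi\phi\phi}\psi^3\right]+c_3\psi Q+c_2\psi Y\,,\qquad F=l_Q+l_Y\psi-\tfrac12l_{Z\phi}\psi^2\,.
\end{equation}
The omitted terms enter the field equations at $\mO(6)$. The bracket is a scalar-curvature theory and does not contain the connection. The other two terms correspond to $\Lambda=c_3\psi$ and $\Omega=c_2\psi^2/2$, and they first contribute at $\mO(4)$.

At the second and third order the solution is thus that of scalar-curvature gravity~\cite{Will,HJKR}. The combination $h_{\mu\nu}+l_Y\psi\eta_{\mu\nu}/l_Q$ obeys the linearized Einstein equations, so that we can choose the gauge~\eqref{eqn:iso} at the second order. Then~\eqref{eqn:lin} gives
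\begin{equation}\label{eqn:deg2}
N=G\left(U+\frac{l_Y^2}{K_3}U_m\right),\quad S=G\left(U-\frac{l_Y^2}{K_3}U_m\right),\quad\psi=\frac{2Gl_Yl_Q}{K_3}U_m\,,\quad U_m=\int\rho(z)\frac{e^{-m|x-z|}}{|x-z|}\dd^3z\,,
\end{equation}
while $\xi^i$ remains free. Below, $N$, $S$, $\psi$ and $\xi^i$ denote these second order quantities.

\subsection{Degenerate coupling: connection at fourth and fifth order}\label{ssec:degconn}
To linear order $\fg^{\mu\nu}=\eta^{\mu\nu}-\bar H^{\mu\nu}$ in coincident coordinates, where $\bar H^{\mu\nu}=H^{\mu\nu}-\eta^{\mu\nu}H/2$. The last two terms of~\eqref{eqn:cubic} hence give
\begin{equation}
C_\alpha=c_3\left[\partial_\mu\partial_\nu\left(\psi\,\partial_\alpha\bar H^{\mu\nu}\right)-\partial_\alpha\partial_\mu\left(\psi\,\partial_\nu\bar H^{\mu\nu}\right)\right]+c_2\partial_\alpha\Box\psi^2+\mO(6)\,.
\end{equation}
The terms with $\bar H^{00}=\mO(2)$ carry at least two time derivatives, and those with $\bar H^{0j}=\mO(3)$ at least one, so both are $\mO(6)$. There remains $\bar H^{jk}=(N-S+\theta)\delta_{jk}-2\partial_{(j}\xi_{k)}$. The contribution of $N-S=l_Y\psi/l_Q$ cancels, since $\triangle(\psi\partial_\alpha\psi)=\partial_\alpha\partial_j(\psi\partial_j\psi)$. We are left with
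\begin{equation}\label{eqn:degconn}
c_3\left\{\partial_j\partial_k\left[\psi\,\partial_\alpha\left(\theta\delta_{jk}-2\partial_{(j}\xi_{k)}\right)\right]+\partial_\alpha\partial_j\left(\psi\triangle\xi_j\right)\right\}+c_2\partial_\alpha\triangle\psi^2=0\,.
\end{equation}
The spatial components of this equation are of fourth order, and its time component is of fifth order. There are three cases.

If $l_Yc_2=0$, then $\xi^i=0$ solves~\eqref{eqn:degconn} for every source. Every post-Newtonian solution of the scalar-curvature theory in~\eqref{eqn:cubic} can then be corrected to a solution of the full theory through $\mO(4)$. Indeed, the correction to $h_{\mu\nu}+l_Y\psi\eta_{\mu\nu}/l_Q$ is given by~\eqref{eqn:poisson}, and eliminating $N$ and $S$ from~\eqref{eqn:lin} leaves
\begin{equation}\label{eqn:dpsi}
K_3(\triangle-m^2)\delta\psi=-\tfrac12l_Y(J_N-J_S)-l_QJ_\psi\,,\qquad J_\psi=c_3Q-c_2\psi\triangle H\,,
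\end{equation}
which is solved by a Yukawa integral. For $l_Y=0$ the second order scalar field vanishes, and the metric through $\mO(4)$ is that of general relativity.

If $l_Yc_2\neq0$ and $c_3=0$, then $\partial_i\triangle\psi^2=0$. As in section~\ref{ssec:below} this implies $\psi=0$, in contradiction with~\eqref{eqn:deg2}. No source admits a solution.

Finally, let $l_Yc_2c_3\neq0$ and let $\rho$ be spherically symmetric. Equation~\eqref{eqn:degconn} is linear in $\xi^i$, so the average of any solution over $\mathrm O(3)$ is again a solution. To decide on existence we may thus take $\xi^i=x^iu(t,r)$. Since $\psi$ has no zeros, equation~\eqref{eqn:radial} can be written as
\begin{equation}
\left(\frac{\psi\psi'}r\right)'=-\frac{2c_3u'}{c_2\psi}\,\frac{\psi\psi'}r\,.
\end{equation}
A solution of a homogeneous linear equation of first order vanishes either everywhere or nowhere, and $\psi$ is not constant. A smooth $u$ hence exists if and only if $\psi'/r$ has no zero on $[0,\infty)$. In that case
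\begin{equation}\label{eqn:uprime}
u'=-\frac{c_2}{2c_3}\left[\psi'+\psi\left(\frac{\psi''}{\psi'}-\frac1r\right)\right]\,,
\end{equation}
and the remaining fourth order equations are solved as in the first case. For $m=0$ the condition is equivalent to $\rho(0)>0$. For a hollow shell it fails for every $m\geq0$: in the cavity $\triangle\psi=m^2\psi$, so $|\psi|$ does not decrease there, while it tends to zero at infinity.

For $m=0$ the time component gives a much stronger obstruction. It is the divergence of a regular radial vector field, which must therefore vanish:
\begin{equation}
c_3\left[\psi'(\dot u-r\dot u')+\dot\psi\,\theta'\right]+2c_2(\psi\dot\psi)'=0\,.
\end{equation}
We divide by $\psi'$, differentiate with respect to $r$, and express $(\dot u-r\dot u')'=-r\dot u''$ through~\eqref{eqn:uprime}. At each instant this yields a homogeneous linear ordinary differential equation of third order for $\dot\psi$. Its leading coefficient $c_2r\psi/(2\psi')$ has no zero for $r>0$. Outside the source $\dot\psi=0$ by conservation of mass. Hence $\dot\psi=0$ everywhere, and so $\dot\rho=0$. A radially pulsating or collapsing star therefore admits no solution through the fifth order.

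\subsection{Degenerate coupling: metric at fourth order}\label{ssec:deg4}
We finally calculate the exterior metric of a static, spherically symmetric solution with $\rho(0)>0$, for $l_{\phi\phi}=l_{\phi\phi\phi}=0$ and $l_YK_4\neq0$. By~\eqref{eqn:deg2},
\begin{equation}
S=\gamma N\,,\qquad\psi=bN\,,\qquad\gamma=\frac{K_2}{K_4}\,,\qquad b=\frac{2l_Yl_Q}{K_4}\,.
\end{equation}
We now define $M$ by $N=M/r$ outside the star. There~\eqref{eqn:radial} gives $u'=2c_2bM/(c_3r^2)$ if $c_3\neq0$, so that $\theta$ and $H$ are harmonic. Equations~\eqref{eqn:J}, \eqref{eqn:Qrad} and~\eqref{eqn:dpsi} then yield
\begin{equation}
\begin{gathered}
J_N=\left(4c_3b\gamma+2c_2b^2\right)\frac{M^2}{r^4}\,,\qquad
J_S=\left(4c_3b(1-\gamma)-6c_2b^2\right)\frac{M^2}{r^4}\,,\\
J_\psi=\left(2c_3\gamma(\gamma-2)+\frac{8c_2^2b^2}{c_3}\right)\frac{M^2}{r^4}\,.
\end{gathered}
\end{equation}
For $c_2=c_3=0$ these sources vanish. The fourth order differences $\delta N,\delta S,\delta\psi$ from the scalar-curvature solution obey~\eqref{eqn:lin}. Adding the three equations with the weights $1,\gamma,b$ eliminates $\delta S$ and $\delta\psi$:
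\begin{equation}
\frac{4l_QK_3}{K_4}\triangle\delta N=-\left(J_N+\gamma J_S+bJ_\psi\right)\,.
\end{equation}
We use $\triangle r^{-2}=2r^{-4}$ and absorb the homogeneous solution into $M$. Comparison with $g_{00}=-1+2M/r-2\beta M^2/r^2$ gives
\begin{equation}\label{eqn:dbeta}
\beta-\beta_0=\frac{K_4}{4l_QK_3}\left[c_3b\gamma(2-\gamma)+c_2b^2(1-3\gamma)+\frac{4c_2^2b^3}{c_3}\right]\,.
\end{equation}
Here $\beta_0$ belongs to the scalar-curvature theory, whose Brans--Dicke function is $\omega_0=F(l_X+l_{X\phi}\psi)/(2F'^2)$. Its known value~\cite{Nordtvedt,WillReview} is
\begin{equation}\label{eqn:beta0}
\beta_0-1=\left.\frac{F\,\dd\omega_0/\dd F}{(2\omega_0+3)(2\omega_0+4)^2}\right|_{\psi=0}=\frac{l_Y^2l_Q\left(l_Xl_Y^2+l_Yl_Ql_{X\phi}+2l_Xl_Ql_{Z\phi}\right)}{2K_3K_4^2}\,.
\end{equation}

\section{Solving the exact field equations}\label{sec:exact}
A formal series cannot detect non-perturbative effects, such as the spontaneous scalarization known from scalar-curvature gravity~\cite{DEF}. We therefore return to the exact equation~\eqref{eqn:conn}, for a generic coupling and arbitrary matter.

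\subsection{Stationary fields}\label{ssec:stat}
We call a solution stationary if it has coincident coordinates $(t,x)$, with $x$ ranging over $\mathbb R^3$, in which $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $\psi$ do not depend on $t$. The spatial connection equation is then $\partial_j\partial_k\Pi^{jk}{}_i=0$.

We first allow fields of any strength. Assume that $h_{\mu\nu}=O(r^{-\delta})$ for some $\delta>0$ and that $\psi=e/r+o(r^{-1})$, where both relations may be differentiated twice. The vector field
\begin{equation}
V^j=x^i\partial_k\Pi^{jk}{}_i-\Pi^{jk}{}_k
\end{equation}
satisfies $\partial_jV^j=x^i\partial_j\partial_k\Pi^{jk}{}_i=0$. By~\eqref{eqn:split},
\begin{equation}
\Pi^{jk}{}_i=\left[(2l_Y+l_Z)\delta_i^{(j}\partial^{k)}+l_Z\delta^{jk}\partial_i\right]\frac er+o(r^{-2})\,,
\end{equation}
and this relation may be differentiated once. Using $x^i\partial_i\partial_jr^{-1}=-2\partial_jr^{-1}$ we obtain $V^j=-6c_1\partial_j(e/r)+o(r^{-2})$. The flux of $V^j$ through a large sphere thus tends to $24\pi c_1e$. It vanishes by Gauss' theorem, and so
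\begin{equation}\label{eqn:charge}
e=0\,.
\end{equation}

For weak fields we can control the whole scalar field. Let $\|\cdot\|_p$ be the norm of $L^p(\mathbb R^3)$, assume only that $\psi\to0$ at infinity and $\|\partial\psi\|_2<\infty$, and set
\begin{equation}
\epsilon=\sup\left(|h|+|\partial h|+|\psi|+|\partial\psi|\right)+\|\partial h\|_3
\end{equation}
in a fixed unit of length. In the following $\epsilon$ is small, and $C$ denotes constants which depend only on $\mL$. Separating the background value $A_0$ of $A$ in~\eqref{eqn:split} gives
\begin{equation}
2c_1\triangle\partial_i\psi=-\partial_j\partial_kR^{jk}{}_i\,,\qquad R=(A-A_0)\partial\psi+\omega\fP\psi+\left(f'(Q)-l_Q\right)\fP\,.
\end{equation}
The first term of $R$ has $L^2$ norm at most $C\epsilon\|\partial\psi\|_2$. By the inequalities of H\"older and Sobolev, the second has norm at most $C\|\partial h\|_3\|\psi\|_6\leq C\epsilon\|\partial\psi\|_2$. The third is bounded by $C|\partial h|^3$ and so lies in $L^2$. The Fourier multiplier $k_jk_k/|k|^2$ has norm one, and Plancherel's theorem gives $2|c_1|\,\|\partial\psi\|_2\leq\|R\|_2$. If $\epsilon$ is below a threshold $\epsilon_0>0$ which depends only on $\mL$, the first two terms can be absorbed on the left hand side, and
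\begin{equation}\label{eqn:bound}
\|\partial\psi\|_2\leq C\left\|\left(f'(Q)-l_Q\right)\fP\right\|_2\,.
\end{equation}
For finite $n$ the right hand side is at most $C\|\partial h\|_{4n-2}^{2n-1}$, which is the exact counterpart of~\eqref{eqn:main}. If $f$ is linear, it vanishes. Then $\psi\equiv0$ and $\tau_{\mu\nu}\equiv0$.

\subsection{Time evolution}\label{ssec:evol}
For the rest of this section let $f$ be linear. A real homogeneous cubic $p(k)$ is strictly hyperbolic with respect to a covector $\nu$ if $p(\nu)\neq0$ and $s\mapsto p(k+s\nu)$ has three distinct real roots for all $k$ not parallel to $\nu$. This is an open condition on $p$ and $\nu$. We use the following local uniqueness theorem~\cite[Sec.~23.2]{Hormander}. Suppose that the principal symbol of a homogeneous linear equation with smooth coefficients is strictly hyperbolic with respect to the conormal of a hypersurface at a point. Then a solution which vanishes on one side of the hypersurface vanishes near that point.

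We impose the following condition on a solution, with the derivatives of $\mL$ in~\eqref{eqn:symbol} evaluated at $(Q,0,0,0,\Phi)$ and $\omega^\lambda=\mL_{QY}Q^\lambda+\mL_{QZ}\tilde Q^\lambda$.
\begin{itemize}
\item[(H)] There is a globally hyperbolic metric $\hat g$ such that, at every point and for every $\hat g$-timelike covector $\nu$, some combination $v^\alpha\sigma_\alpha$ is strictly hyperbolic with respect to $\nu$.
\end{itemize}
For timelike $v$ and $\nu$, the cubic $v^\alpha k_\alpha\,g^{\mu\nu}k_\mu k_\nu$ is strictly hyperbolic: two distinct roots give null covectors, and the third gives a spacelike one. If $\mL_{QY}$ and $\mL_{QZ}$ vanish at $(Q,0,0,0,\Phi)$ for all $Q$, then $\sigma_\alpha=2c_1\fg^{\mu\nu}k_\mu k_\nu k_\alpha$. In this case, which includes all Lagrangians~\eqref{eqn:bd}, condition (H) holds with $\hat g=g$ for every globally hyperbolic solution, however strong its fields are. For any other $\mL$ it holds on $\mathbb R^4$ with $\hat g=-4\dd t^2+\dd x^2$ if $|h|+|\partial h|$ is uniformly small in coincident coordinates. This follows from openness, since the $\hat g$-causal covectors of unit Euclidean length form a compact set of $\eta$-timelike covectors.

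Now assume (H), and let $\psi$ vanish together with its first and second derivatives on a smooth spacelike Cauchy surface $\Sigma$. All causal notions refer to $\hat g$. By~\eqref{eqn:split}, $\psi$ solves a homogeneous linear system of third order with smooth coefficients. At each point of $\Sigma$ one combination of its equations is non-characteristic, so all derivatives of $\psi$ vanish on $\Sigma$. The function $\psi_+$ which equals $\psi$ in the future of $\Sigma$ and zero elsewhere is thus a smooth solution of the same linear system.

Suppose that its support $\mathcal F$ is not empty, and choose a point $z$ in the chronological future of $\mathcal F$. We use standard properties of the Lorentzian distance $d$ in globally hyperbolic spacetimes~\cite{Beem}. The function $d(\cdot,z)$ is continuous and attains a positive maximum on the compact set $\mathcal F\cap J^-(z)$, say at $x_0$. Let $z'$ be a point close to $x_0$ on a maximizing geodesic from $x_0$ to $z$. Then $d(\cdot,z')$ is smooth near $x_0$ and has a timelike gradient. For $x\in\mathcal F$ near $x_0$, the reverse triangle inequality gives
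\begin{equation}
d(x,z')\leq d(x,z)-d(z',z)\leq d(x_0,z)-d(z',z)=d(x_0,z')\,.
\end{equation}
Hence $\psi_+$ vanishes on one side of a spacelike hypersurface through $x_0$. In particular $\psi=\partial_\mu\psi=0$ at $x_0$, so that the principal symbol there is the one appearing in (H). By local uniqueness $\psi_+$ vanishes near $x_0$, which contradicts $x_0\in\mathcal F$. The same argument applies to the past of $\Sigma$. We conclude that, on the whole spacetime,
\begin{equation}\label{eqn:exactgr}
\phi\equiv\Phi\,,\qquad l_Q\lc G_{\mu\nu}=\kappa^2\Theta_{\mu\nu}\,.
\end{equation}

\subsection{Existence of the connection}\label{ssec:exist}
It remains to show that such solutions exist. Given a solution of Einstein's equations and $\psi\equiv0$, the metric and connection equations hold for every connection. We only have to solve~\eqref{eqn:scalar}, which is a quasilinear equation of third order for $\xi^\mu=y^\mu-x^\mu$. Its linearization in $\xi^\mu$ on the Minkowski background is $-2c_1\Box\partial_\mu\xi^\mu$.

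For a local solution, take normal coordinates at an arbitrary point and set $\xi^i=0$. Prescribe $\xi^0=\partial_0\xi^0=\partial_0^2\xi^0=0$ on $x^0=0$. The nonmetricity then vanishes at the origin, where the principal part of the equation is $-2c_1\Box\partial_0\xi^0$. The equation is thus strictly hyperbolic near these data, and such a quasilinear Cauchy problem has a smooth local solution~\cite[Ch.~16]{Taylor}.

For weak stationary metrics the solution is global. Fix $0<\alpha,\delta<1$, and let $C^{k,\alpha}_s$ be the weighted H\"older space of functions on $\mathbb R^3$ whose derivatives of order $j\leq k$ are $O(r^{s-j})$. Set $\xi^0=0$. Each term of $E_\phi$ is either linear in $(\partial^2h,\partial^3\xi)$ or at least quadratic in $(\partial h,\partial^2\xi)$. Hence $(h,\xi^i)\mapsto E_\phi$ is a smooth map from a neighborhood of zero in $C^{2,\alpha}_{-\delta}\times C^{3,\alpha}_{1-\delta}$ to $C^{0,\alpha}_{-2-\delta}$. It vanishes at zero, where its derivative with respect to $\xi^i$ is $-2c_1\triangle\partial_i\xi^i$.

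This operator has a bounded right inverse. The Poisson integral inverts $\triangle$ and yields a function $\theta\in C^{2,\alpha}_{-\delta}$, and we then set
\begin{equation}
\xi^i(x)=\frac1{4\pi}\int\left(\frac{x^i-z^i}{|x-z|^3}+\frac{z^i}{|z|^3}\right)\theta(z)\,\dd^3z\,.
\end{equation}
Splitting the integral at $|z|=2|x|$ shows that $\xi^i=O(r^{1-\delta})$. Further, $\partial_i\xi^i=\theta$ and $\triangle\xi^i=\partial_i\theta$, so Schauder estimates on dyadic annuli bound $\xi^i$ in $C^{3,\alpha}_{1-\delta}$. The implicit function theorem now provides a solution for every sufficiently small $h\in C^{2,\alpha}_{-\delta}$. Since $\partial\xi$ is uniformly small, $x^i+\xi^i$ are global coordinates.

\section{PPN parameters and classification}\label{sec:param}
We now collect the results, which are displayed in figure~\ref{fig:class}. For a generic coupling $l_Y+l_Z\neq0$, the remainders in~\eqref{eqn:main} are at least of sixth order. Therefore
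\begin{equation}
\beta=\gamma=1
\end{equation}
and the other eight PPN parameters vanish, whatever the values of $l_{\phi\phi}$ and $l_{\phi\phi\phi}$. No Yukawa potential appears, which answers the question raised in~\cite{FH}. Beyond the first post-Newtonian order we have shown the following.
\begin{enumerate}
\item Einstein's equations hold below the order $4n-2$, and to this accuracy all their post-Newtonian solutions occur. For finite $n$, the field of every static spherical star with an equally symmetric connection violates them at the order $4n-2$. The theory thus agrees with general relativity at all orders if and only if $n=\infty$.
\item For any $n$, a regular stationary body with the asymptotics of section~\ref{ssec:stat} has no scalar charge, regardless of its compactness. Weak stationary fields obey the bound~\eqref{eqn:bound}.
\item If $f$ is linear, the equations~\eqref{eqn:exactgr} hold exactly for all stationary solutions with $\psi\to0$, $\|\partial\psi\|_2<\infty$ and $\epsilon<\epsilon_0$. They also hold for all solutions which satisfy (H) and have vanishing Cauchy data for $\psi$. Every solution of Einstein's equations arises in this way locally, and every sufficiently weak stationary one globally.
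\end{enumerate}
The third statement covers, in particular, systems satisfying (H) which were weak and stationary before some initial time. Stationarity in the past is a common way to exclude incoming radiation~\cite{BD}. Such systems never emit scalar waves. As an example of the first statement, for $l_{QQ}\neq0$ the deviation~\eqref{eqn:deviation} is of second post-Newtonian order and reads
\begin{equation}
\delta g_{00}=\frac{4l_{QQ}}{35l_Q}(1-a^2)(7+8a^2)\frac{M^3}{r^5}+O(r^{-7})\,,\qquad a=\frac{2l_Y+l_Z}{2(l_Y+l_Z)}\,.
\end{equation}

\begin{figure}[htbp]
\begin{tikzpicture}[>=stealth,test/.style={draw,fill=black!10},res/.style={draw,rounded corners,align=center}]
\node[test] (c1) at (0,0) {$l_Y+l_Z$};
\node[test] (n) at (-4.5,0) {$n$};
\node[res,fill=green!20] (all) at (-6.3,-2) {general relativity\\at all orders};
\node[res,fill=green!20] (fin) at (-2.8,-2) {general relativity\\below order $4n-2$};
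\node[test] (ly) at (0,-1.5) {$l_Y$};
\node[test] (c2) at (0,-3) {$l_{Y\phi}+l_{Z\phi}$};
\node[test] (c3) at (0,-4.5) {$l_{Q\phi}+l_Z$};
\node[res,fill=green!20] (gr) at (4.3,-1.5) {$\beta=\gamma=1$};
\node[res,fill=yellow!25] (ok) at (4.3,-3) {all sources,\\scalar force};
\node[res,fill=red!20] (none) at (4.3,-4.5) {no source};
\node[res,fill=red!20] (some) at (-4.5,-4.5) {special sources only,\\modified $\beta$};
\draw[->] (c1) -- node[above] {$\neq0$} (n);
\draw[->] (n) -- node[left] {$=\infty$} (all);
\draw[->] (n) -- node[right] {$<\infty$} (fin);
\draw[->] (c1) -- node[right] {$=0$} (ly);
\draw[->] (ly) -- node[above] {$=0$} (gr);
\draw[->] (ly) -- node[right] {$\neq0$} (c2);
\draw[->] (c2) -- node[above] {$=0$} (ok);
\draw[->] (c2) -- node[right] {$\neq0$} (c3);
\draw[->] (c3) -- node[above] {$=0$} (none);
\draw[->] (c3) -- node[above] {$\neq0$} (some);
\end{tikzpicture}
\caption{Post-Newtonian behavior of theories with $l_0=l_\phi=0$ and $l_Q\neq0$. The generic branch holds for any potential. The degenerate branch assumes $K_3\neq0$ and $m^2\geq0$, and shows which sources admit a solution through the fourth velocity order.}
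\label{fig:class}
\end{figure}

For the degenerate coupling $l_Y+l_Z=0$, with $K_3\neq0$ and $m^2\geq0$, the fourth order equations can be solved for all sources admitted by scalar-curvature gravity if and only if
\begin{equation}\label{eqn:criterion}
l_Y\left(l_{Y\phi}+l_{Z\phi}\right)=0\,.
\end{equation}
An analogous condition was found in~\cite{HU} for connections with torsion, within the PPN ansatz. It does not imply~\eqref{eqn:criterion}, since the connection there has more admissible variations and obeys stronger equations. In the present case, static stars exist outside the PPN ansatz even when~\eqref{eqn:criterion} fails, provided that $c_3\neq0$. Under the assumptions of section~\ref{ssec:deg4}, equations~\eqref{eqn:dbeta} and~\eqref{eqn:beta0} give $\gamma=K_2/K_4$ and
\begin{equation}\label{eqn:beta}
\beta=1+\frac{l_Y\left[l_Yl_Q\left(l_Xl_Y^2+l_Yl_Ql_{X\phi}+2l_Xl_Ql_{Z\phi}\right)+c_3K_2K_6-4c_2l_Yl_QK_1\right]}{2K_3K_4^2}+\frac{8\,l_Y^3l_Q^2\,c_2^2}{c_3K_3K_4^2}\,,
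\end{equation}
where the last term is absent for $c_2=0$. Without the last term, this is exactly the value obtained by computer algebra in~\cite{FH}, as one sees by inserting $l_{Q\phi}=c_3+l_Y$ and $l_{Y\phi}=c_2-l_{Z\phi}$ there. That value corresponds to $\xi^i=0$, which violates the connection equation~\eqref{eqn:degconn} unless~\eqref{eqn:criterion} holds. We thus confirm it in the case~\eqref{eqn:criterion} and correct it otherwise.

\section{Conclusion}\label{sec:conclusion}
We have traced the suppression of the scalar field in generic $\mL(Q,X,Y,Z,\phi)$ theories to the connection equation, in which the only source of the scalar field is the nonlinear part of $\mL(Q,0,0,0,\Phi)$. The agreement with general relativity found in~\cite{FH} at the fourth velocity order therefore holds for any potential, and it extends precisely to the orders below $4n-2$. If the nonlinear part is absent, it holds for exact solutions under the conditions of section~\ref{sec:exact}. For the degenerate coupling the same equation leads to the criterion~\eqref{eqn:criterion} and to the additional term in~\eqref{eqn:beta}.

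Several questions remain open. We have shown that a constant scalar field stays constant, but not that it is stable, and ghosts are a known problem of symmetric teleparallel theories~\cite{Nonviable}. For strong or time-dependent fields we have constructed the connection only locally, so it might become singular where the metric is regular. For finite $n$ we have solved the order $4n-2$ only in spherical symmetry, and for the degenerate coupling with $c_3\neq0$ we have not classified the non-spherical solutions of~\eqref{eqn:degconn}. Finally, the deviation~\eqref{eqn:deviation} and the obstructions of section~\ref{ssec:degconn} refer to the standard assignment~\eqref{eqn:orders}. It would be interesting to study connections with a different assignment of orders, and a time-dependent cosmological value of the scalar field.

\end{document}
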